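# WHICH GERBES ON A KÄHLER POISSON MANIFOLD CAN BE QUANTIZED?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deformation quantization of holomorphic gerbes along Poisson structures of arbitrary rank. On a compact Kähler manifold with pseudo-effective canonical class, we show that a gerbe can be quantized exactly when it has a cocycle consisting of Casimir functions, and we classify its quantizations in terms of the space of leaves. On uniruled manifolds the answer can be arbitrary: the integer points of the cone over any projective variety over $\mathbb Q$ occur as the quantizable members of a lattice of gerbes on a smooth projective Poisson variety.

## 1. Introduction

By Kontsevich's theorem [K1], every Poisson structure on a smooth manifold is the first term of an associative deformation of the algebra of functions. On a complex manifold the local deformations glue in general to a stack rather than a sheaf [Ka], [PS], [K2]. It is therefore natural to allow the undeformed object to be a stack as well, namely a gerbe. Bressler, Gorokhovsky, Nest and Tsygan [BGNT1] found the differential graded Lie algebra (DGLA) governing this problem. They also showed that existence is no longer automatic: on a holomorphic symplectic manifold, a gerbe has a quantization exactly when it can be given by a constant cocycle. In that case they classified the quantizations.

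Here we consider the same two questions for Poisson structures of arbitrary rank on compact Kähler manifolds. We prove the following.

1) Suppose the canonical class is pseudo-effective, as it is for every projective manifold that is not uniruled. Then a gerbe can be quantized along a Poisson structure if and only if it can be given by a cocycle of Casimir functions. This is a linear condition on its Dixmier–Douady class (Theorem 4.1.3).

2) In the same situation the quantizations are classified, up to an action of $H^1(X,\mathcal O)$, by Maurer–Cartan elements of a DGLA of polyvector fields on the space of leaves (Theorem 4.1.4).

3) On uniruled projective manifolds there is no linear criterion. Any system of homogeneous quadratic equations over $\mathbb Q$ is the condition of quantizability for a lattice of gerbes on some smooth projective Poisson variety (Theorem 5.1.1). In particular, a product of two quantizable gerbes need not be quantizable. On one fixed variety, it is undecidable whether a coset in the group of gerbes contains a quantizable element.

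Section 2 fixes the definitions. In Section 3 we pass from the Hochschild DGLA of [BGNT1] to polyvector fields. This step is not new in substance. It uses the globalization method of [Do]; compare Ševera's quantization of twisted Poisson structures [Se] and the formality theorem for smooth gerbes [BGNT3]. The first obstruction that results is the one familiar from twisted Poisson geometry, and quasi-classical limits of quantized gerbes were studied in [BGNT4]. Section 4 proves 1) and 2). Its geometric input is a splitting theorem of Loray, Pereira and Touzet [LPT]. We also see there that, in contrast with the Bogomolov–Tian–Todorov theorem, a gerbe on an abelian threefold can have obstructed deformations. Section 5 proves 3), a statement in the spirit of [V], using Brion's theorem on automorphism groups [Br].

The results fall short of a solution of the existence problem on all compact Kähler manifolds. Section 5 limits the form such a solution can take, but it does not decide which gerbes are quantizable on, for instance, a Fano manifold.

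## 2. Gerbes and their quantizations

### 2.1.

Let $X$ be a connected complex manifold. A *gerbe* $\alpha$ is given by a Čech two-cocycle with values in $\mathcal O^*$. Following [BGNT1], a *quantization* of $\alpha$ consists of:

1) star products on the sheaves $\mathcal O_{U_i}[[\hbar]]$, given by holomorphic bidifferential operators;

2) isomorphisms $G_{ij}$ between them, given by differential operators and equal to the identity modulo $\hbar$;

3) invertible elements $c_{ijk}$, equal to the given cocycle modulo $\hbar$, such that
$$G_{ij}G_{jk}=\operatorname{Ad}(c_{ijk})G_{ik},\qquad c_{ijk}c_{ikl}=G_{ij}(c_{jkl})c_{ijl}.$$

The quantization is *along* a holomorphic Poisson structure $\pi$ if $f*g-g*f=\hbar\,\pi(df,dg)$ modulo $\hbar^2$. We write $\operatorname{Def}(\alpha,\pi)$ for the set of such quantizations, taken up to isomorphisms equal to the identity modulo $\hbar$.

### 2.2. The classes of a gerbe

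The logarithm identifies $\mathcal O^*/\mathbb C^*$ with $\mathcal O/\mathbb C$. Let $r(\alpha)\in H^2(X,\mathcal O/\mathbb C)$ be the image of $\alpha$, and let $h(\alpha)\in H^3(X,\mathbb C)$ be the boundary of $r(\alpha)$. Up to sign, $h(\alpha)$ is $2\pi\sqrt{-1}$ times the Dixmier–Douady class.

If $X$ is compact Kähler, then $H^2(X,\mathbb C)\to H^2(X,\mathcal O)$ is onto, so $h(\alpha)$ determines $r(\alpha)$. By the exponential sequence, every integral class of type $(2,1)+(1,2)$ is the Dixmier–Douady class of a gerbe.

## 3. Twisted polyvector fields

### 3.1. The jet formulation

Let $\mathcal T^j$ be the bundle of infinite jets of holomorphic $j$-vector fields, and put $J=\mathcal T^0$. These bundles carry a canonical flat connection $\nabla$. Write $A^\bullet$ for smooth complex forms. The complexes $A^\bullet(\mathcal T^j)$ and $A^\bullet(J/\mathbb C)$ are fine resolutions of $\Lambda^jT_X$ and $\mathcal O/\mathbb C$. Put
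$$\mathfrak g=\bigoplus_{p,j}A^p(X,\mathcal T^j),\qquad \deg A^p(X,\mathcal T^j)=p+j-1 .$$
The Schouten bracket makes $\mathfrak g$ a graded Lie algebra, in which the scalar forms $A^\bullet(X)$ are central. We call the component with $j=0$ the *function part* of an element.

Choose $R\in A^2(X,J)$ whose image in $A^2(X,J/\mathbb C)$ is closed and represents $r(\alpha)$. Then $H=\nabla R$ is a scalar three-form representing $h(\alpha)$. Since $H$ is central, $\nabla+[R,\cdot]$ is a differential on $\mathfrak g$.

Let $C^\bullet(J,J)$ be the bundle of complexes of multidifferential Hochschild cochains of $J$, with differential $\delta$. We use the following result ([BGNT1], Sections 7.2 and 4.2; see also [BGNT2]).

**Theorem 3.1.1.** *Isomorphism classes of quantizations of $\alpha$ correspond bijectively to gauge classes of Maurer–Cartan elements of*
$$\big(\hbar A^\bullet(X,C^{\bullet+1}(J,J))[[\hbar]],\ \nabla+\delta+[R,\cdot]\big).$$
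*The Poisson bracket is the antisymmetrization of the coefficient of $\hbar$ in the component of form degree zero.*

We also use the standard invariance property of these classes. An $L_\infty$ morphism of topologically free DGLAs over $\mathbb C[[\hbar]]$ that is a quasi-isomorphism modulo $\hbar$ induces a bijection on gauge classes of Maurer–Cartan elements divisible by $\hbar$; see [K1], [DR].

### 3.2. Formality

**Proposition 3.2.1.** *The set $\operatorname{Def}(\alpha,\pi)$ is in bijection with the set of gauge classes of Maurer–Cartan elements of $(\hbar\mathfrak g[[\hbar]],\nabla+[R,\cdot])$ whose bivector component is $\hbar\pi$ modulo $\hbar^2$.*

**Proof.** Let $\mathcal U=(\mathcal U_n)$ be Kontsevich's $L_\infty$ quasi-isomorphism from polyvector fields to multidifferential operators on a formal disc [K1]. It is equivariant under linear changes of coordinates, and $\mathcal U_1$ is the Hochschild–Kostant–Rosenberg map. For $n\ge2$, the map $\mathcal U_n$ vanishes in each of the following cases:

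a) all the arguments are vector fields;

b) one argument is a linear vector field;

c) one argument is a constant function.

Properties a) and b) are proved in [K1]. In case c), every contributing graph has an isolated vertex. Its weight form is then pulled back from a configuration space of smaller dimension, so the weight is zero.

Identify $J$, as a smooth bundle of algebras, with the completed symmetric algebra of $T_X^*$. In a local frame we have $\nabla=d+\Gamma$, where $\Gamma$ is a one-form with values in formal vector fields. Put $Q=\Gamma+R$, so that $dQ+\frac12[Q,Q]=H$. Extend $\mathcal U$ linearly over forms and set
$$\mathcal U^Q_n(x_1,\dots,x_n)=\sum_{m\ge0}\frac1{m!}\,\mathcal U_{m+n}(Q,\dots,Q,x_1,\dots,x_n).$$
The sum is finite because $Q$ has positive form degree.

For $m\ge2$ we have $\mathcal U_m(Q,\dots,Q)=0$. Indeed, the terms without $R$ vanish by a), and the other terms would be cochains with a negative number of arguments. Hence the maps $\mathcal U^Q_n$ satisfy the equations of an $L_\infty$ morphism for the differentials $d+[Q,\cdot]$ and $d+\delta+[Q,\cdot]$, up to the curvature terms $\mathcal U^Q_{n+1}(H,x_1,\dots,x_n)$ with $n\ge1$. These terms vanish by c).

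A change of frame conjugates $Q$ and adds a form with values in linear vector fields. By b) and equivariance, $\mathcal U^Q$ is defined globally. Filtering by form degree shows that $\mathcal U_1^Q$ is a quasi-isomorphism, and that it agrees with $\mathcal U_1$ in form degree zero. Now apply Theorem 3.1.1. ∎

### 3.3. Rescaling

Put $D=\nabla+[\pi,\cdot]$. Call $y\in\hbar\mathfrak g^1[[\hbar]]$ *admissible* if its function part is divisible by $\hbar^2$. Let $\mathcal G=\exp(\hbar\mathfrak g^0[[\hbar]])$. Taking the coefficient of $\hbar$ in the function part gives a surjective homomorphism $\mathcal G\to A^1(X,J)$. Denote its kernel by $\mathcal G'$.

**Lemma 3.3.1.** *The set $\operatorname{Def}(\alpha,\pi)$ is in bijection with the set of $\mathcal G'$-orbits of admissible solutions of*
$$\hbar[R,\pi]+Dy+\hbar[R,y]+\tfrac12[y,y]=0. \tag{3.1}$$
*Here $\mathcal G$ acts by gauge transformations of $\pi+y$ for the differential $\nabla+\hbar[R,\cdot]$.*

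**Proof.** Multiplication of $j$-vector fields by $\hbar^{1-j}$ is an automorphism of the graded Lie algebra $\mathfrak g((\hbar))$, and it commutes with $\nabla$. It takes $R$ to $\hbar R$, and the gauge group of Proposition 3.2.1 to $\mathcal G'$. It takes the elements of $\hbar\mathfrak g^1[[\hbar]]$ with bivector component $\hbar\pi+O(\hbar^2)$ exactly to the elements $\pi+y$ with $y$ admissible. Since $\nabla\pi=[\pi,\pi]=0$, the Maurer–Cartan equation for $\pi+y$ is (3.1). ∎

Write $y=\hbar y_1+\hbar^2y_2+\cdots$. Admissibility means that $y_1$ has no function part. The first two equations are
$$Dy_1=-[R,\pi], \tag{3.2}$$
$$Dy_2+[R,y_1]+\tfrac12[y_1,y_1]=0. \tag{3.3}$$
We say that *the first obstruction vanishes* if (3.2) has a solution with no function part.

## 4. Gerbes on manifolds with pseudo-effective canonical class

### 4.1. The statements

**Definition 4.1.1.** A Poisson structure $\pi$ is *split* if it has constant rank and its image $\mathcal F\subset T_X$ has a holomorphic complement $\mathcal N$ with the following property: the two-form $\sigma$ that has kernel $\mathcal N$ and is inverse to $\pi$ on $\mathcal F$ is closed.

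Symplectic structures are split. So are all Poisson structures on the following manifolds.

**Lemma 4.1.2.** *If $X$ is compact Kähler and $K_X$ is pseudo-effective, every holomorphic Poisson structure on $X$ is split.*

**Proof.** We use two results of [LPT], Section 5. On such a manifold, a nonzero holomorphic polyvector field has no zeros, and a holomorphic subbundle of $T_X$ with zero first Chern class has a holomorphic complement. Let $\pi^k$ be the last nonzero power of $\pi$. By the first result, $\mathcal F$ is a subbundle whose determinant is trivialized by $\pi^k$. The second result provides $\mathcal N$. The holomorphic form $\sigma$ is closed because $X$ is compact Kähler. ∎

By [BDPP], the lemma applies to every projective manifold that is not uniruled.

Let $\mathcal C\subset\mathcal O$ be the sheaf of Casimir functions of $\pi$.

**Theorem 4.1.3.** *Let $\pi$ be a split Poisson structure and $\alpha$ a gerbe. The following are equivalent.*

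*a) The gerbe $\alpha$ has a quantization along $\pi$.*

*b) The first obstruction vanishes.*

*c) The class of $\alpha$ lies in the image of $H^2(X,\mathcal C^*)\to H^2(X,\mathcal O^*)$.*

*If $X$ is compact Kähler, they are also equivalent to:*

*d) The image of $h(\alpha)$ in $H^3(X,\mathcal C)$ is zero.*

To state the classification, fix $\mathcal N$. Let $\mathcal B^j$ be the sheaf of sections of $\Lambda^j\mathcal N$ that commute with $\pi$. Thus $\mathcal B^0=\mathcal C$. We will see that $\mathcal B^j$ consists of the $j$-vector fields on the local spaces of leaves. Let $\mathcal B^j_J\subset\mathcal T^j$ be the bundle of their jets, and put
$$\mathfrak b=\bigoplus_{p,j}A^p(X,\mathcal B^j_J)\subset\mathfrak g .$$

**Theorem 4.1.4.** *Suppose the conditions of Theorem 4.1.3 hold. Then $R$ can be chosen in $\mathfrak b$. The group $H^1(X,\mathcal O)$ acts on $\operatorname{Def}(\alpha,\pi)$. Its orbits correspond bijectively to the gauge classes of those Maurer–Cartan elements $y$ of*
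$$\big(\hbar\mathfrak b[[\hbar]],\ \nabla+\hbar[R,\cdot]\big)$$
*for which the class of the function part of $y_1$ lies in the kernel of $H^2(X,\mathcal C)\to H^2(X,\mathcal O)$.*

In the symplectic case $\mathcal C=\mathbb C$, and $\mathfrak b$ is the abelian DGLA of scalar forms. Theorem 4.1.3 is then the criterion of [BGNT1]. The invariant in Theorem 4.1.4 becomes a series with coefficients in $H^2(X,\mathbb C)$, as in the classification given there.

### 4.2. Polyvector fields on the space of leaves

**Lemma 4.2.1.** *The inclusion $(\mathfrak b,\nabla)\to(\mathfrak g,D)$ is a quasi-isomorphism of DGLAs.*

**Proof.** The bundle $\mathcal F$ is integrable because $\pi$ is Poisson. The bundle $\mathcal N$ is integrable because it is the kernel of a closed form. So $X$ is locally a product of polydiscs $S\times Z$, with $\mathcal F=T_S$ and $\mathcal N=T_Z$. The closed form $\sigma$ is pulled back from $S$. Hence $\pi$ is the inverse of a symplectic form on $S$ and does not depend on the point of $Z$.

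Using $\sigma$, identify $(\Lambda^\bullet T_X,[\pi,\cdot])$ with $\Omega^\bullet_{S\times Z/Z}\otimes\Lambda^\bullet T_Z$. Up to sign, the differential becomes the de Rham differential along $S$. Therefore $\mathcal B^\bullet$ consists of the polyvector fields on $Z$, and in particular it is closed under the bracket. By the Poincaré lemma with parameters,
$$(\mathcal B^\bullet,0)\to(\Lambda^\bullet T_X,[\pi,\cdot])$$
is a quasi-isomorphism of complexes of sheaves.

Locally, the flat bundle $\mathcal B^j_J$ is the pullback of the jet bundle of $\Lambda^jT_Z$. The Poincaré homotopy along $S$ shows that $A^\bullet(\mathcal B_J^j)$ is a fine resolution of $\mathcal B^j$. So the inclusion in the lemma computes the map on hypercohomology induced by the quasi-isomorphism above. ∎

#### 4.2.1. Proof of Theorem 4.1.3

There are exact sequences
$$1\to\mathcal C^*\to\mathcal O^*\xrightarrow{\ \log\ }\mathcal O/\mathcal C\to0,\qquad 0\to\mathcal C/\mathbb C\to\mathcal O/\mathbb C\to\mathcal O/\mathcal C\to0 .$$
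They show that c) holds if and only if $r(\alpha)$ maps to zero in $H^2(X,\mathcal O/\mathcal C)$, that is, if and only if $r(\alpha)$ comes from $H^2(X,\mathcal C/\mathbb C)$.

Lemma 3.3.1 shows that a) implies b).

Assume b). Then $D(R+y_1)=H$, so $R+y_1$ is a cocycle of $\mathfrak g/A^\bullet(X)$. By Lemma 4.2.1 it is cohomologous to a cocycle of $\mathfrak b/A^\bullet(X)$. Taking the function part is a morphism of complexes
$$(\mathfrak g/A^\bullet(X),D)\to(A^\bullet(X,J/\mathbb C),\nabla),$$
because $[\pi,\cdot]$ raises $j$. It follows that $R$ is cohomologous to a cocycle in $A^2(X,\mathcal B_J^0/\mathbb C)$. Thus $r(\alpha)$ comes from $H^2(X,\mathcal C/\mathbb C)$, which is c).

Assume c). We may then choose $R\in A^2(X,\mathcal B_J^0)$. Now $[R,\pi]=0$, and $y=0$ solves (3.1). This gives a).

Finally, let $X$ be compact Kähler. The map $H^2(X,\mathcal C)\to H^2(X,\mathcal O)$ is onto, since the map from $H^2(X,\mathbb C)$ already is. So the boundary map $H^2(X,\mathcal O/\mathcal C)\to H^3(X,\mathcal C)$ is injective. It sends the image of $r(\alpha)$ to the image of $h(\alpha)$. Hence c) and d) are equivalent. ∎

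#### 4.2.2. Proof of Theorem 4.1.4

Choose $R\in\mathfrak b$ as above. Then (3.1) is the Maurer–Cartan equation for the differential $D_R=D+\hbar[R,\cdot]$. Let $\mathcal M$ be the set of its admissible solutions, so that $\operatorname{Def}(\alpha,\pi)=\mathcal M/\mathcal G'$.

For any solution $y\in\hbar\mathfrak g^1[[\hbar]]$, the function part of $y_1$ is $\nabla$-closed. An element of $\mathcal G$ with image $u\in A^1(X,J)$ changes this function part by $-\nabla u$. This has two consequences.

First, the $\mathcal G$-orbit of $y$ meets $\mathcal M$ exactly when the function part of $y_1$ has zero class in $H^2(X,\mathcal O)$.

Second, the closed forms in $\mathcal G/\mathcal G'=A^1(X,J)$ act on $\mathcal M/\mathcal G'$. The orbits of this action correspond to the $\mathcal G$-orbits that meet $\mathcal M$.

Exact forms act trivially. Indeed, let $f\in A^0(X,J)$ and $y\in\mathcal M$. The element $(D_R+[y,\cdot])(\hbar f)$ is closed for $D_R+[y,\cdot]$, so its exponential fixes $y$. Its image in $A^1(X,J)$ is $\nabla f$. The action therefore factors through $H^1(X,\mathcal O)$.

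By Lemma 4.2.1, the inclusion $(\mathfrak b[[\hbar]],\nabla+\hbar[R,\cdot])\to(\mathfrak g[[\hbar]],D_R)$ induces a bijection on gauge classes of Maurer–Cartan elements divisible by $\hbar$. On the classes of the function parts of $y_1$, it induces the natural map $H^2(X,\mathcal C)\to H^2(X,\mathcal O)$. The theorem follows. ∎

### 4.3. An obstructed gerbe on an abelian threefold

From now on, $E=\mathbb C/(\mathbb Z+\sqrt{-1}\,\mathbb Z)$. On a power of $E$ with coordinates $\zeta$, a jet is a power series in the displacements $\hat\zeta$. The canonical connection is
$$\nabla=d-\sum_\zeta d\zeta\,\frac{\partial}{\partial\hat\zeta}. \tag{4.1}$$
The jet of the constant vector field $\partial_\zeta$ is $\partial/\partial\hat\zeta$.

**Corollary 4.3.1.** *There is a gerbe on $E^3$ with a deformation over $\mathbb C[\hbar]/\hbar^2$ that does not extend to $\mathbb C[[\hbar]]$.*

**Proof.** By Section 2.2, for a suitable constant $\kappa\ne0$ there is a gerbe with
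$$H=\kappa\,(d\zeta_1\,d\zeta_2\,d\bar\zeta_3+d\zeta_3\,d\bar\zeta_1\,d\bar\zeta_2),\qquad R=-\kappa\,(\hat\zeta_1\,d\zeta_2\,d\bar\zeta_3+\hat\zeta_3\,d\bar\zeta_1\,d\bar\zeta_2).$$
Let $\pi=\partial_1\wedge\partial_2$ and $\varphi=\pm\kappa\,d\bar\zeta_3\otimes\hat\zeta_2\partial_2$. For the right choice of sign, $\nabla\varphi+[R,\pi]=0$. Also $[R,\varphi]=0$. So $\hbar(\pi+\varphi)$ is a Maurer–Cartan element modulo $\hbar^2$ for $\nabla+[R,\cdot]$. Theorem 3.1.1 and the morphism $\mathcal U^Q$ apply over Artinian rings too, and they give a first order deformation with bracket $\pi$.

The cohomology of $\mathcal C$ is computed by smooth forms modulo the ideal generated by $d\zeta_3$. The functional
$$\theta\mapsto\int_{E^3}\theta\wedge d\zeta_3\,d\bar\zeta_1\,d\bar\zeta_2$$
descends to $H^3(E^3,\mathcal C)$ and is nonzero on $H$. By Theorem 4.1.3, there is no quantization along $\pi$. ∎

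## 5. Gerbes on uniruled manifolds

### 5.1. The universality theorem

In the situation of Section 4, the quantizable gerbes form a group. We now show how far this can fail on other projective manifolds.

**Theorem 5.1.1.** *Let $Q_1,\dots,Q_s$ be quadratic forms on $\mathbb Q^m$. There exist a smooth projective variety $X$, a Poisson structure $\pi$ on $X$, and an injective homomorphism*
$$\mathbb Z^m\to H^2(X,\mathcal O^*),\qquad x\mapsto\alpha_x,$$
*with the following properties.*

*a) The first obstruction vanishes for every $\alpha_x$.*

*b) The gerbe $\alpha_x$ has a quantization along $\pi$ if and only if $Q_1(x)=\dots=Q_s(x)=0$.*

Every projective variety over $\mathbb Q$ is cut out by quadrics after a Veronese embedding. This gives the statement in the abstract. If some $Q_j$ is nonzero, Section 4 shows that $X$ must be uniruled.

**Corollary 5.1.2.** *1) On some smooth projective Poisson variety, there are two quantizable gerbes whose product is not quantizable.*

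*2) On some smooth projective Poisson variety, there are gerbes $\alpha,\alpha'$ and a finitely generated group of gerbes $\Lambda$ such that the set*
$$\{k\in\mathbb Z:\ \alpha\,(\alpha')^k\Lambda\text{ contains a quantizable gerbe}\}$$
*is not recursive.*

**Proof.** For 1), take $Q_1=x_1x_2$. For 2), Matiyasevich's theorem [M] gives a Diophantine equation with a parameter $x_1$ that is solvable in integers for a non-recursive set of values of $x_1$. Introducing new unknowns for products turns it into a system of equations of degree at most two. Homogenize this system with a variable $x_0$, apply the theorem, and consider the cosets $x_0=1$, $x_1=k$. ∎

The remaining subsections prove the theorem. The variety will be a product $A\times F$, with $A$ abelian. The first equation (3.2) forces the product to deform into a bundle over $A$, with monodromy generated by vector fields on $F$ that depend on the gerbe. The second equation (3.3) requires these vector fields to commute.

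### 5.2. The construction

Let $W=\mathbb C^s$. Let $B:\mathbb C^m\times\mathbb C^m\to W$ be the symmetric bilinear map with $B(x,x)=(Q_1(x),\dots,Q_s(x))$. Put $n=2m$, and define a skew map $\beta:\mathbb C^n\times\mathbb C^n\to W$ by
$$\beta\big((u,u'),(v,v')\big)=B(u,v')-B(v,u').$$

Let $\mathfrak h$ be the direct sum of a copy $\{e(c):c\in\mathbb C^n\}$ of $\mathbb C^n$, a space with basis $f_1,\dots,f_n,z$, and $W$. Define a bracket whose only nonzero values are given by
$$[e(c),e(c')]=\beta(c,c'),\qquad [e(c),f_a]=c_a\,z .$$
All brackets are central, so $\mathfrak h$ is a nilpotent Lie algebra. The centralizer of $f_1,\dots,f_n$ is the abelian subalgebra
$$\mathfrak a=\langle f_1,\dots,f_n,z\rangle\oplus W,\qquad\text{and}\qquad[\mathfrak h,\mathfrak a]\subset\mathbb Cz. \tag{5.1}$$

By Brion's theorem [Br], every connected complex algebraic group is the identity component of the automorphism group of a smooth projective variety. Apply this to the unipotent group with Lie algebra $\mathfrak h$. We obtain a smooth projective variety $F$ with $H^0(F,T_F)\cong\mathfrak h$, and we identify these two Lie algebras.

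Let $A=E^{2n+3}$, with coordinates $t,p_1,\dots,p_n,q_1,\dots,q_n,w_1,w_2$. Put
$$X=A\times F,\qquad \pi=z\wedge\partial_t+\sum_{a=1}^n(f_a+\partial_{p_a})\wedge\partial_{q_a}.$$
The vector fields in this formula commute, so $\pi$ is Poisson.

For $c\in\mathbb C^n$, write $c(dp)=\sum c_a\,dp_a$ and $c(\hat p)=\sum c_a\hat p_a$. For $x\in\mathbb Z^m$, put
$$\Theta_x=dt\wedge\big((x,0)(dp)\wedge d\bar w_1+(0,x)(dp)\wedge d\bar w_2\big).$$
The periods of $\Theta_x$ are Gaussian integers. So $\Theta_x+\overline{\Theta}_x$ is an integral class of type $(2,1)+(1,2)$, and it depends linearly and injectively on $x$. Lifting a basis of $\mathbb Z^m$, we obtain an injective homomorphism $x\mapsto\alpha_x$ with
$$h(\alpha_x)=\kappa\,[\Theta_x+\overline{\Theta}_x],$$
where $\kappa\ne0$ is the constant of Section 2.2.

Fix $x$, and set $c^1=\kappa\,(x,0)$ and $c^2=\kappa\,(0,x)$. Then
$$\beta(c^1,c^2)=\kappa^2\,\big(Q_1(x),\dots,Q_s(x)\big). \tag{5.2}$$
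The form representing $h(\alpha_x)$ can be written as
$$H=dt\wedge\omega+dw_1\wedge\nu_1+dw_2\wedge\nu_2,\qquad \omega=\sum_{i=1}^2c^i(dp)\wedge d\bar w_i,$$
where $\nu_1,\nu_2$ are constant two-forms divisible by $d\bar t$. By (4.1) and Section 2.2, we may take
$$R=-\hat t\,\omega-\hat w_1\nu_1-\hat w_2\nu_2 .$$

### 5.3. Existence

Define sections of $\mathcal T^1$ by $\tilde e(c)=e(c)+c(\hat p)z$. They commute with $z$, $\partial_t$ and $\partial_{q_a}$. Moreover,
$$[\tilde e(c),f_a+\partial_{p_a}]=c_az-c_az=0 .$$
So they commute with $\pi$. They annihilate $\hat t$, $\hat w_1$ and $\hat w_2$, and they satisfy
$$\nabla\tilde e(c)=-c(dp)\otimes z,\qquad[\tilde e(c),\tilde e(c')]=\beta(c,c').$$

We have $[R,\pi]=\varepsilon\,\omega\otimes z$, where $\varepsilon=\pm1$ depends only on the sign convention for the Schouten bracket. Put
$$\varphi=\varepsilon\sum_{i=1}^2d\bar w_i\otimes\tilde e(c^i).$$
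The formulas above give
$$\nabla\varphi=-[R,\pi],\qquad[\pi,\varphi]=[R,\varphi]=0,\qquad\tfrac12[\varphi,\varphi]=d\bar w_1\wedge d\bar w_2\otimes\beta(c^1,c^2).$$
Thus $y_1=\varphi$ solves (3.2), which proves a). If $\beta(c^1,c^2)=0$, then $y=\hbar\varphi$ is an admissible solution of (3.1). By (5.2), this proves one implication of b).

### 5.4. End of the proof of Theorem 5.1.1

Let $y$ be any admissible solution of (3.1). We must show that $\beta(c^1,c^2)=0$.

#### 5.4.1. The first order term

Write $y_1=\varphi+\psi+\mu$, with $\psi\in A^1(X,\mathcal T^1)$ and $\mu\in A^0(X,\mathcal T^2)$. Equation (3.2) gives
$$\nabla\psi=0,\qquad\nabla\mu+[\pi,\psi]=0. \tag{5.3}$$
For $\xi\in A^0(X,\mathcal T^1)$, the gauge transformation $\exp(\hbar\xi)$ lies in $\mathcal G'$ and changes $\psi$ by $-\nabla\xi$. So we may replace $\psi$ by any representative of its class in $H^1(X,T_X)$. By the Künneth formula, we may assume that
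$$\psi=\sum_\zeta d\bar\zeta\otimes(a_\zeta+h_\zeta)+\psi_F .$$
Here $\zeta$ runs over the coordinates of $A$, the $a_\zeta$ are constant vector fields on $A$, and $h_\zeta\in\mathfrak h$. The closed form $\psi_F$ is pulled back from $F$ and represents a class in $H^1(F,T_F\oplus\mathcal O_F\otimes\operatorname{Lie}A)$.

By (5.3), the class of $[\pi,\psi]$ in $H^1(X,\Lambda^2T_X)$ is zero. Up to sign, its Künneth component along $d\bar\zeta$ is the global bivector field
$$[h_\zeta,\pi]=\sum_a[h_\zeta,f_a]\wedge\partial_{q_a}.$$
Hence $[h_\zeta,f_a]=0$ for all $a$. In other words,
$$h_\zeta\in\mathfrak a\quad\text{for all }\zeta. \tag{5.4}$$

#### 5.4.2. The second order term

Let $b\in A^2(X,J)$ and $\chi\in A^1(X,\mathcal T^1)$ be the components of $y_2$. The components of (3.3) in $A^3(X,J)$ and in $A^2(X,\mathcal T^1)$ are
$$\nabla b+[R,\varphi+\psi]=0, \tag{5.5}$$
$$\nabla\chi+[\pi,b]+[R,\mu]+\tfrac12[\varphi+\psi,\varphi+\psi]=0. \tag{5.6}$$

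Let $\Sigma=E^2\times F\subset X$ be the submanifold $t=p_a=q_a=0$. Define
$$I:A^k(X,J)\to A^{k-2}(F,J_F)$$
as follows: restrict to $\Sigma$, set all $\hat\zeta$ equal to zero, multiply by $dw_1\wedge dw_2$, and integrate over $E^2$. Normalize $I$ so that $I(d\bar w_1\wedge d\bar w_2)=1$. Define $I:A^k(X,\mathcal T^1)\to A^{k-2}(F,\mathcal T^1_F)$ in the same way, after discarding the components along the $\partial_\zeta$.

These maps have two properties.

i) They commute with $\nabla$. Indeed, each form $d\zeta$ in (4.1) either restricts to zero on $\Sigma$ or is annihilated by $dw_1\wedge dw_2$. The differential along $E^2$ contributes nothing, by Stokes' formula.

ii) They vanish on all multiples of $\omega$, $\nu_1$ and $\nu_2$, because these forms restrict to zero on $\Sigma$.

We apply $I$ to the four terms of (5.6).

The first term gives zero by i), since $I(\chi)=0$ for reasons of degree. The third term gives zero by ii).

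The component of the second term along $F$ is
$$\pm\Big(\frac{\partial b}{\partial\hat t}\,z+\sum_a\frac{\partial b}{\partial\hat q_a}\,f_a\Big).$$
The operators $\partial/\partial\hat\zeta$ commute with $\nabla$. By (5.5), the form $\nabla(\partial b/\partial\hat\zeta)$ is therefore a sum of multiples of $\omega$, $\nu_1$ and $\nu_2$. By i) and ii), $I(\partial b/\partial\hat\zeta)$ is a flat section of $J_F$. It is thus a holomorphic function on the projective variety $F$, hence a constant. We conclude that
$$I([\pi,b])\in\langle f_1,\dots,f_n,z\rangle .$$

Only the coefficient of $d\bar w_1\wedge d\bar w_2$ in the last term contributes to $I$. This coefficient is
$$\big[\varepsilon\tilde e(c^1)+a_{w_1}+h_{w_1},\ \varepsilon\tilde e(c^2)+a_{w_2}+h_{w_2}\big].$$
The bracket of a constant vector field on $A$ with $\tilde e(c)$ lies in $\mathbb Cz$. By (5.1) and (5.4), so does every bracket here that involves $h_{w_1}$ or $h_{w_2}$. The coefficient is therefore $\beta(c^1,c^2)$ modulo $\mathbb Cz$.

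Equation (5.6) now shows that
$$\beta(c^1,c^2)\in W\cap\langle f_1,\dots,f_n,z\rangle=0 .$$
By (5.2), all the $Q_j(x)$ vanish. ∎

## References

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).

[BGNT1] P. Bressler, A. Gorokhovsky, R. Nest, B. Tsygan, *Deformation quantization of gerbes*, Adv. Math. 214 (2007); arXiv:math/0512136.

[BGNT2] P. Bressler, A. Gorokhovsky, R. Nest, B. Tsygan, *Deformations of gerbes on smooth manifolds*, in: K-theory and Noncommutative Geometry, EMS, 2008; arXiv:math/0701380.

[BGNT3] P. Bressler, A. Gorokhovsky, R. Nest, B. Tsygan, *Formality theorem for gerbes*, Adv. Math. 273 (2015); arXiv:1308.3951.

[BGNT4] P. Bressler, A. Gorokhovsky, R. Nest, B. Tsygan, *On quasi-classical limits of DQ-algebroids*, Compositio Math. 153 (2017).

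[Br] M. Brion, *On automorphisms and endomorphisms of projective varieties*, in: Automorphisms in Birational and Affine Geometry, Springer Proc. Math. Stat. 79, 2014.

[Do] V. Dolgushev, *Covariant and equivariant formality theorems*, Adv. Math. 191 (2005).

[DR] V. Dolgushev, C. Rogers, *A version of the Goldman–Millson theorem for filtered $L_\infty$-algebras*, J. Algebra 430 (2015).

[K1] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003).

[K2] M. Kontsevich, *Deformation quantization of algebraic varieties*, Lett. Math. Phys. 56 (2001).

[Ka] M. Kashiwara, *Quantization of contact manifolds*, Publ. RIMS 32 (1996).

[LPT] F. Loray, J. V. Pereira, F. Touzet, *Singular foliations with trivial canonical class*, Invent. Math. 213 (2018).

[M] Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.

[PS] P. Polesello, P. Schapira, *Stacks of quantization-deformation modules on complex symplectic manifolds*, Int. Math. Res. Not. (2004).

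[Se] P. Ševera, *Quantization of Poisson families and of twisted Poisson structures*, Lett. Math. Phys. 63 (2003).

[V] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006).
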